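\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bY}{\mathbb{Y}}
\newcommand{\sH}{\mathsf{H}}\newcommand{\sN}{\mathsf{N}}\newcommand{\sr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}\newcommand{\dd}{\mathsf{d}}
\newcommand{\DY}{\mathrm{D}Y}\newcommand{\DD}{\Delta^{\mathrm{D}}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
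\newcommand{\bo}{\mathbin{\overline{\otimes}}}
\newcommand{\wo}{\mathbin{\widetilde{\otimes}}}
\newcommand{\ci}{\check{\imath}}\newcommand{\eps}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\sh}{sh}\DeclareMathOperator{\gr}{gr}

\title{The quantum double of a Kac--Moody Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wendlandt proved that the Yangian double of a finite-dimensional simple Lie algebra is the quantum double of its Yangian, as Khoroshkin and Tolstoy had conjectured. We extend this theorem to every symmetrizable Kac--Moody algebra and to every level. Here $\hbar$ is a nonzero number, and the positive and negative parts of the Yangian are shuffle algebras. The proof constructs a coassociative coproduct on these Yangians. In finite type we obtain the presentation of the centrally extended quantum double predicted by Khoroshkin.
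\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The Yangian double of a Lie algebra $\g$ is obtained from the current presentation of the Yangian by letting the modes range over all integers and then completing. For $\g$ simple and finite-dimensional, Khoroshkin and Tolstoy \cite{KT} predicted that the result is the quantum double of the Yangian. Wendlandt \cite{W22} proved this over $\C[\![\hbar]\!]$. He also showed that the formal shift operator $\Phi_z$ of \cite{W20} takes the canonical element of the double to Drinfeld's universal $R$-matrix.

Two hypotheses are built into that proof. It starts from the coproduct, the $R$-matrix and the classical limit of the Yangian, so $\g$ must be finite-dimensional. It verifies identities after applying $\Phi_z$, so the level must be zero. In this article we remove both hypotheses.

\subsection{Main results}
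Let $\g$ be a symmetrizable Kac--Moody algebra, and put $\hbar=1$. We write $Y=Y^+Y^0Y^-$ for the \emph{reduced} Yangian of $\g$, and $\DY_c$ for the reduced Yangian double of level $c\in\C$ (Section \ref{sec:DY}). Their Cartan currents are indexed by a basis of the full Cartan subalgebra. The word ``reduced'' means that the raising operators, and likewise the lowering operators, satisfy all the relations that hold in the shuffle algebra. These include the Drinfeld--Serre relations, and in finite type there are no others.

Before one can speak of a double, one needs a coproduct. It takes values in the completion $Y\ho Y$ with respect to weights, which acts on tensor products of highest weight modules.

\begin{theoremintro}\label{A}
There is a unique series
\[
\cR^-(s)\in 1+\prod_{\gamma>0}s^{-1}(Y^-_{-\gamma}\otimes Y^+_\gamma)[\![s^{-1}]\!]
\]
which conjugates the deformed Drinfeld coproduct into a map that is polynomial in $s$ in each weight. The value of this map at $s=0$ is a coassociative, counital algebra homomorphism $\Delta:Y\to Y\ho Y$.
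\end{theoremintro}

The restricted dual $Y^\vee$ of $Y$ is therefore an algebra. We let $\cD_c(Y)$ be the algebra generated by $Y$ and $Y^\vee$ subject to Drinfeld's cross relations, with the spectral parameter shifted by $c$ (Definition \ref{D:double}). Thus $\cD_0(Y)$ is the quantum double of $Y$.

\begin{theoremintro}\label{B}
For every symmetrizable Kac--Moody algebra $\g$ and every $c\in\C$:
\begin{enumerate}
\item Multiplication $Y^\vee\otimes Y\to\cD_c(Y)$ is bijective.
\item The inclusion $Y\subset\DY_c$ extends to an isomorphism of $\cD_c(Y)$ onto a dense subalgebra of $\DY_c$. It sends $\vp\in Y^\vee$ to $(\vp\otimes1)(\bR)$, where the canonical element has a Gauss decomposition $\bR=\bR^+\bR^0\bR^-$.
\item If $c=0$, then $(\Phi_w\otimes\Phi_z)(\bR^\chi)=\cR^\chi(w-z)$ for $\chi=+,0,-$. Here $\cR^+(s)=\cR^-_{21}(-s)^{-1}$, and $\cR^0(s)$ is given by \eqref{R0s}.
\end{enumerate}
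\end{theoremintro}

In finite type we identify the completion and the defining relations. Let $\widehat\g=\g[t^{\pm1}]\oplus\C\cc$ be the affine Lie algebra. Let $Y[\cc]$ be Khoroshkin's extension of the Hopf algebra $Y$ by a central element (Section \ref{ssec:Kh}).

\begin{theoremintro}\label{C}
Let $\g$ be simple and finite-dimensional. Then $(Y,\Delta)$ is Drinfeld's Yangian, and:
\begin{enumerate}
\item $\DY_c$ is presented by the relations \eqref{D1}--\eqref{D4} and the Drinfeld--Serre relations. It is isomorphic, as a filtered algebra, to the degree completion of $\cD_c(Y)$, and $\gr\DY_c\cong U(\widehat\g)/(\cc-c)$.
\item The completed quantum double of $Y[\cc]$ is presented by the same relations with $c=\cc$, together with one more generator $\dd$, of degree $-1$, satisfying $[\dd,\cc]=0$ and $[\dd,x_{ir}]=-rx_{i,r-1}$ for $x=e,f,h$.
\end{enumerate}
\end{theoremintro}

\subsection{Motivation}
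Part (2) of Theorem \ref{C} was proved by Khoroshkin \cite{Kh} for $\mathfrak{sl}_2$ and announced by him without proof in general. It is recorded as a conjecture in \cite[Rem.~3.3]{GRW}. As in \cite{GRW}, the shifts by $c$ in our relations do not depend on the nodes of the Dynkin diagram.

For affine $\g$, a coproduct was found by Guay, Nakajima and Wendlandt \cite{GNW}. Appel, Gautam and Wendlandt \cite{AGW} used it to construct $R$-matrices on category $\mathcal{O}$, and they name the lack of a coproduct as an obstacle in other types. The geometric Yangians of \cite{MO,COZZ} have coproducts, but they are defined through $R$-matrices and are in general larger than the algebras generated by currents. The closest earlier result is due to Negu\c{t} \cite{Ne26}, who constructs a coproduct and a double decomposition for quantum loop algebras defined by shuffle relations. This is the trigonometric, level zero counterpart of Theorems \ref{A} and \ref{B}. It rests on slope subalgebras, which we do not use.

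Our method reverses the abelianization method of \cite{GTLW,AGW}. In those papers the coproduct is given and the twist $\cR^-(s)$ is computed from it. We produce the twist first, by an induction on height similar to the construction of Lusztig's quasi-$R$-matrix \cite{Lu}, and then prove coassociativity by locating poles. The shape of our formula \eqref{DeltaT} for $\Delta$ is familiar from \cite{MO,GNW}. The factor $\bR^0$ comes from \cite{KT}, and the shifted cross relations come from \cite{RS,Kh}.

\subsection{Remarks}
Four points delimit the results in infinite type.

First, the passage to the reduced Yangian is forced: by Proposition \ref{P:sharp}, the factor $\bR^-$ cannot exist for a larger algebra. We do not determine when the Drinfeld--Serre relations generate all the shuffle relations. See \cite{YZ} for affine Yangians, and \cite{Ne22} for the trigonometric case, where further relations occur in general.

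Second, $\hbar$ is a number, as in \cite{KT}. We claim no version over $\C[\![\hbar]\!]$; negative powers of $\hbar$ already occur in affine type \cite{AGW}. In finite type such a version follows from Theorem \ref{C} by passing to completed Rees algebras, and for $c=0$ it is the isomorphism of \cite{W22}.

Third, Theorem \ref{B} concerns the double as an algebra. We construct no antipode, and no coproduct on the completion $\DY_c$.

Fourth, the product $\bR^+\bR^0\bR^-$ is defined only after pairing with $Y^\vee$. This is consistent with the observation in \cite{AGW} that the three factors cannot be multiplied as formal series.

\subsection{Outline}
Section \ref{sec:DY} defines the algebras. Section \ref{sec:twist} contains the twisting argument, which is applied in Section \ref{sec:coprod} to prove Theorem \ref{A}. Section \ref{sec:dual} introduces $Y^\vee$ and $\cD_c(Y)$. Theorems \ref{B} and \ref{C} are proved in Sections \ref{sec:double} and \ref{sec:finite}. Only the last section uses earlier results on Yangians.

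\section{The Yangian double}\label{sec:DY}

\subsection{The Lie algebra $\g$}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and $\mathfrak h$ its Cartan subalgebra. Extend the simple roots to a basis $\{\alpha_a\}_{a\in\tilde I}$ of $\mathfrak h^*$. The symmetric matrix $d_{ab}=(\alpha_a,\alpha_b)/2$ is invertible. Indices $i,j$ run over $I$, and $a,b$ over $\tilde I$. We write $Q\supset Q_+$ for the root lattice and its positive cone, $|\lambda|\in\Z$ for the height of $\lambda\in Q$, and $\gamma>0$ for $\gamma\in Q_+\setminus\{0\}$. Put
\[
\zeta_{ab}(u)=\frac{u+d_{ab}}{u},\qquad g_{ab}(u)=\frac{\zeta_{ab}(u)}{\zeta_{ab}(-u)}=g_{ab}(-u)^{-1}.
\]
For any variable $u$, we set $u_\pm=u\pm c/2$.

Filtrations $\mathbf F_\bullet$ are increasing, exhaustive and indexed by $\Z$. A filtered space is \emph{complete} if $V=\varprojlim V/\mathbf F_{-k}V$, and $\bo$ denotes the completed tensor product.

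\subsection{The current relations}
Let $\wt D_c$ be the complete filtered algebra with generators $e_{ir},f_{ir},h_{ar}$ of degree $r\in\Z$, subject to the relations below. For $p=\sum p_rt^r\in\C(\!(t^{-1})\!)$ we write $e_i(p)=\sum p_re_{ir}$ and $f_i(p)=\sum p_rf_{ir}$, and we set
\[
H_a^+(u)=1+\sum_{r\ge0}h_{ar}u^{-r-1},\qquad H_a^-(u)=1-\sum_{r<0}h_{ar}u^{-r-1}.
\]
The relations are
\begin{gather}
[H_a^\pm(u),H_b^\pm(v)]=0,\qquad \Ad H_a^+(u)\,H_b^-(v)=\frac{g_{ab}(u_+-v)}{g_{ab}(u_--v)}H_b^-(v),\label{D1}\\
\Ad H_a^+(u)\,e_i(p)=e_i(g_{ai}(u-t)p),\quad \Ad H_a^-(u)\,e_i(p)=e_i(g_{ai}(u-t_+)p),\label{D2}\\
\Ad H_a^+(u)\,f_i(p)=f_i(g_{ai}(t-u)p),\quad \Ad H_a^-(u)\,f_i(p)=f_i(g_{ai}(t_--u)p),\label{D3}\\
[e_i(p),f_j(q)]=\delta_{ij}\Res_u\bigl(p(u)q(u)H_i^+(u)-p(u_-)q(u_+)H_i^-(u)\bigr).\label{D4}
\end{gather}
Functions are expanded with the argument of $H^+$ large and the argument of $H^-$ small, and $\Res_u$ is the coefficient of $u^{-1}$. Up to translating the currents, these are the relations of \cite{Kh,GRW}, with those among the $e$'s and among the $f$'s left out. Exchanging $e$ with $f$ and fixing $H^\pm$ defines an anti-isomorphism $\omega:\wt D_{-c}\to\wt D_c$.

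Define $\theta_{ar}$ by $\log H^+_a(u)=\sum_{r\ge0}\theta_{ar}u^{-r-1}$ and $\log H^-_a(u)=-\sum_{r<0}\theta_{ar}u^{-r-1}$. Put
\[
B_{ab}=\int_{-d_{ab}}^{d_{ab}}e^{y\partial_t}\,dy\in 2d_{ab}+\partial_t^2\,\C[\![\partial_t^2]\!],
\]
so that $\log g_{ab}(u-t)=B_{ab}(u-t)^{-1}$. The nontrivial relations in \eqref{D1}--\eqref{D3} then read, for $k\ge0>l$,
\begin{equation}\label{theta}
\begin{gathered}
[\theta_{ak},e_i(p)]=e_i(p\,B_{ai}t^k),\qquad [\theta_{ak},f_i(p)]=-f_i(p\,B_{ai}t^k),\\
[\theta_{al},e_i(p)]=e_i(p\,B_{ai}t_+^l),\qquad [\theta_{al},f_i(p)]=-f_i(p\,B_{ai}t_-^l),\\
[\theta_{al},\log H_b^+(t)]=B_{ab}(t_+^l-t_-^l).
\end{gathered}
\end{equation}
Let $\wt E$ and $\wt F$ be the completed free algebras on the $e_{ir}$ and on the $f_{ir}$. Put $\sH^+=\C[\theta_{ak}]_{k\ge0}$ and $\sH^-=\C[\![\theta_{al}]\!]_{l<0}$.

\begin{lemma}\label{L:tri}
Multiplication $\wt F\bo\sH^-\bo\wt E\bo\sH^+\to\wt D_c$ is an isomorphism.
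\end{lemma}
\begin{proof}
Homogenize the relations with a parameter $\hbar$ of degree one. Modulo $\hbar^N$ they are finite sums. They rewrite a product of two generators $e,f,\theta$ standing in the wrong order as the opposite product, plus terms with fewer letters $e,f$, or with equally many and smaller length. So Bergman's diamond lemma applies. Overlaps involving at least two $\theta$'s resolve, because the $\ad\theta$ act on $e_i(p)$ and $f_i(p)$ by commuting multiplication operators and $[\theta,\theta']$ is a scalar.

The remaining overlaps require \eqref{D4} to be compatible with $\Ad H_a^\pm(v)$. Whichever side of \eqref{D4} one uses, $\Ad H_a^+(v)$ fixes the first term under the residue and multiplies the second by $g_{ai}(v-u_-)g_{ai}(u_+-v)$. Likewise $\Ad H_a^-(v)$ fixes the second term and multiplies the first by $g_{ai}(v-u_+)g_{ai}(u_--v)$. Now let $N\to\infty$.
\end{proof}

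\subsection{The shuffle relations}
We use the rational shuffle algebra; see \cite{En,Ne26} for the trigonometric one. For $\beta\in Q_+$ of height $n$, fix variables $z_1,\dots,z_n$ coloured by $I$ with the multiplicities of $\beta$. For a word $x=e_{i_1}(p_1)\cdots e_{i_n}(p_n)$ of weight $\beta$, put
\[
\sh(x)=\sum_\sigma\prod_kp_k(z_{\sigma(k)})\prod_{k<l}\zeta_{i_ki_l}(z_{\sigma(k)}-z_{\sigma(l)}),
\]
the sum being over the permutations for which $z_{\sigma(k)}$ has colour $i_k$. Extend $\sh$ to $\wt E_\beta$ by continuity. Each homogeneous component of $\sh(x)$ is a Laurent polynomial divided by $\prod_{k<l}(z_k-z_l)$.

Let $x_{<k}$ and $x_{>k}$ be the subwords before and after the $k$-th letter, and put
\begin{align*}
\partial_i^+(v)x&=\sum_{k:\,i_k=i}p_k(v)\,x_{<k}\cdot\Ad H_i^+(v)(x_{>k}),\\
\partial_i^-(v)x&=\sum_{k:\,i_k=i}p_k(v)\,\Ad H_i^-(v_+)^{-1}(x_{<k})\cdot x_{>k}.
\end{align*}
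The coefficients of these series in $v$ are continuous operators on $\wt E$. By \eqref{D4},
\begin{equation}\label{comm}
[x,f_i(q)]=\Res_v\bigl(q(v)\,(\partial_i^+(v)x)\,H_i^+(v)-q(v+c)\,H_i^-(v_+)\,\partial_i^-(v)x\bigr).
\end{equation}
Call one of the variables of colour $i$ by the name $v$, and group the terms of $\sh(x)$ according to the letter which receives $v$. This gives
\begin{equation}\label{shd}
\sh(\partial_i^\pm(v)x)=\sh(x)\Big/\prod_{z_l\ne v}\zeta_{i,\mathrm{col}(l)}(\pm(z_l-v)),
\end{equation}
where each homogeneous component is expanded at $v=\infty$ for $+$, and at $v=0$ for $-$.

Let $\kk\subset\wt E$ be the closed span of the kernels of $\sh$. It is an ideal of $\wt E$, since $\sh(xy)$ is obtained by symmetrizing $\sh(x)\sh(y)\prod\zeta$. It is stable under $\ad\theta_{ar}$, which multiplies $\sh(x)$ by a symmetric function. By \eqref{shd} it is stable under $\partial_i^\pm(v)$.

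\begin{definition}
The \emph{Yangian double} $\DY_c$ is the quotient of $\wt D_c$ by the closed ideal generated by $\kk$ and $\omega(\kk)$.
\end{definition}

By \eqref{comm} and the stability properties just listed, this ideal is the closed span of $\omega(\kk)\sH^-\wt E\sH^++\wt F\sH^-\kk\sH^+$. Hence
\begin{equation}\label{PBW}
\DY_c=F\bo\sH^-\bo E\bo\sH^+,\qquad E=\wt E/\kk,\quad F=\wt F/\omega(\kk).
\end{equation}

\begin{lemma}\label{L:Serre}
The Drinfeld--Serre relations hold in $\DY_c$. These are
\begin{gather*}
[e_{i,r+1},e_{js}]-[e_{ir},e_{j,s+1}]=d_{ij}(e_{ir}e_{js}+e_{js}e_{ir}),\\
\sum_{\pi\in S_m}[e_{i,r_{\pi(1)}},[\cdots,[e_{i,r_{\pi(m)}},e_{js}]\cdots]]=0\qquad(i\ne j,\ m=1-a_{ij}),
\end{gather*}
together with their images under $\omega$.
\end{lemma}
\begin{proof}
The first relation follows from $(u-d_{ij})\zeta_{ij}(u)=(u+d_{ij})\zeta_{ij}(-u)$. The image of the second under $\sh$ is a multiple of $S=\sh(\ad(e_{i0})^me_{j0})$. Since $\zeta=1+O(u^{-1})$, every commutator lowers the degree by one, so $\deg S\le-m$. By symmetry $S$ has no poles between variables of the same colour. Therefore $S\prod_{k=1}^m(z_k-w)$ is a constant, where $w$ is the variable of colour $j$.

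Evaluate it at $z_{k+1}=z_k+d_{ii}$ and $w=z_m+d_{ij}$, so that also $z_1=w+d_{ij}$. In any ordering of the variables, two consecutive members of the cycle $(z_1,\dots,z_m,w)$ occur in their cyclic order. The numerator of the corresponding $\zeta$ vanishes, so the constant is zero.
\end{proof}

The next lemma is the main property of the reduced algebra.

\begin{lemma}\label{L:inj}
Let $\beta>0$ have height $n$. If $x\in E_\beta$ commutes with $f_{i0}$ and $f_{in}$ for all $i$, then $x=0$.
\end{lemma}
\begin{proof}
Take $i$ in the support of $\beta$, and compare the coefficients of the $h_{ir}$ in \eqref{comm} using \eqref{PBW}. For $q=1$ and $r<0$ we find that $\partial_i^-(v)x$ has no negative powers of $v$. For $q=t^n$ and $r\ge0$ we find that $\partial_i^+(v)x=O(v^{-n-1})$. By \eqref{shd}, each homogeneous component of $\sh(x)$ is regular at $v=0$ and is $O(v^{-n-1})$ at infinity. Its product with $\prod_{k<l}(z_k-z_l)$ is then a polynomial in $v$ that vanishes at infinity. So $\sh(x)=0$.
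\end{proof}

\subsection{The Yangian}
The \emph{Yangian} $Y\subset\DY_c$ is the subalgebra generated by the modes with $r\ge0$. Let $Y^+$, $Y^-$ and $Y^0=\sH^+$ be the subalgebras generated by these $e$'s, $f$'s and $h$'s. We write $H_a=H_a^+$.

Let $\wt Y$ be the algebra with the same generators as $Y$, subject only to the relations \eqref{D1}--\eqref{D3} for $H^+$ and to $[e_{ir},f_{js}]=\delta_{ij}h_{i,r+s}$. By \eqref{PBW}, $Y$ is the quotient of $\wt Y$ by the ideal generated by the polynomial elements of $\kk$ and $\omega(\kk)$. In particular $Y$ does not depend on $c$. Moreover $Y\cong Y^-\otimes Y^+\otimes Y^0$, and the same holds in any order, because reordering is unitriangular. The counit $\eps$ kills all generators.

For $q\in\C[t]$ define $\theta_a(q)$ by linearity from $\theta_a(t^k)=\theta_{ak}$. The matrix $B=(B_{ab})$ is invertible, so we may put $\xi_a(q)=\sum_b\theta_b((B^{-1})_{ab}\,q)$ and $\xi_{ak}=\xi_a(t^k)$. These elements freely generate $Y^0$, and
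\begin{equation}\label{xi}
[\xi_a(q),e_i(p)]=\delta_{ai}e_i(pq),\qquad [\xi_a(q),f_i(p)]=-\delta_{ai}f_i(pq).
\end{equation}
Put $\rho=\sum_{i\in I}\xi_{i0}$ and $T=\sum_{i\in I}\xi_{i1}$. Then $\ad\rho$ is the height grading, and $Y^\pm$ lie in the subalgebra generated by $T$ and the $e_{i0},f_{i0}$.

The shift $\tau_s$ is given by $p(t)\mapsto p(t+s)$ and $H_a(u)\mapsto H_a(u-s)$. It acts on $\wt Y$, and it acts on $Y$ because $\sh$ commutes with translations. We have $\tau_sT=T+s\rho$. The same formulas, applied to $H^\pm$ and expanded in $z^{-1}$, define the formal shift operator of \cite{W20}:
\[
\Phi_z:\DY_0\to Y(\!(z^{-1})\!),\qquad \Phi_z|_Y=\tau_z.
\]
It respects \eqref{D4} by the residue theorem, applied to the poles $0,z,\infty$ of $u^r(u-z)^{-k-1}$. The other relations are immediate.

\begin{lemma}\label{L:Verma}
Let $M=Y/\sum Yf_{ir}\cong Y^+\otimes Y^0$. A vector in $M$ of weight $\beta>0$ which is killed by all $f_{ir}$ is zero.
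\end{lemma}
\begin{proof}
Write the vector as $\sum x_ky_k$ with $x_k\in Y^+_\beta$ and $y_k\in Y^0$, and take $i$ in the support of $\beta$. For polynomial $x$ and $q$ the second term of \eqref{comm} vanishes. So by \eqref{shd}, the series $H_i(v)\sum\sh(x_k)y_k/\prod\zeta$ is a polynomial in $v$. If the vector were nonzero, $H_i(v)$ would be a rational function of $v$. This is impossible, since its coefficients are algebraically independent.
\end{proof}

\section{The Drinfeld coproduct and its twists}\label{sec:twist}

\subsection{Completions}
For a vector space $V$ and a complete filtered space $W$, put $V\wo W=\varprojlim V\otimes(W/\mathbf F_{-k}W)$. Any linear functional on $V$ can be applied to the first factor, and these contractions separate points.

We write $Y\ho Y$ for the algebra spanned by the formal sums $\sum_{\gamma\in Q_+}X_\gamma$ with $X_\gamma\in Y_{\lambda-\gamma}\otimes Y_{\mu+\gamma}$, where $\lambda,\mu\in Q$ are fixed. Allowing $X_\gamma$ to lie in $(Y_{\lambda-\gamma}\otimes Y_{\mu+\gamma})(\!(s^{-1})\!)$ gives an algebra $\cT_s$. Allowing it to lie in $Y_{\lambda-\gamma}\wo(\DY_c)_{\mu+\gamma}$ gives an algebra $\cT_D$. For three factors, the sums are indexed by $\gamma=(\gamma_1,\gamma_2)\in Q_+^2$, which shifts the weights by $(-\gamma_1,\gamma_1-\gamma_2,\gamma_2)$.

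A superscript $(k)$ indicates the $k$-th tensor factor, and $\square x=\sum_kx^{(k)}$. The symbols $e_i^{(k)}(\cdot)$, $f_i^{(k)}(\cdot)$ and $\xi_a^{(k)}(\cdot)$ are extended linearly over the other factors.

\subsection{The Drinfeld coproduct}

\begin{lemma}
There is a homomorphism $\Psi_c:\wt Y\to Y\wo\DY_c$ such that
\begin{align*}
\Psi_c(e_i(p))&=e_i^{(1)}(p(t_-))+e_i^{(2)}\bigl(p(t)H_i^{(1)}(t_+)\bigr),\\
\Psi_c(f_i(p))&=f_i^{(2)}(p(t))+f_i^{(1)}\bigl(p(t_+)H_i^{-(2)}(t)\bigr),\\
\Psi_c(H_a(u))&=H_a^{(1)}(u_+)H_a^{(2)}(u).
\end{align*}
\end{lemma}
\begin{proof}
Conjugation by $\Psi_c(H_a(u))$ multiplies the argument of $f_i^{(1)}$ by
\[
g_{ai}(t-u_+)\,g_{ai}(u_+-t)/g_{ai}(u_--t)=g_{ai}(t_+-u),
\]
as required. For the other three summands the required formula is immediate.

In $[\Psi_c(e_i(p)),\Psi_c(f_j(q))]$ the two second summands commute. Indeed, if $t$ and $t'$ are the variables of $e_i$ and $f_j$, then exchanging them produces $g_{ij}(t'-t_+)$ in the first tensor factor and its inverse in the second. The commutator taken in the first factor is $\delta_{ij}\Res_up(u_-)q(u_+)H_i^{(1)}(u)H_i^{-(2)}(u)$. It cancels the $H^-$ term of the commutator taken in the second factor. What remains is $\delta_{ij}\Res_up(u)q(u)\Psi_c(H_i(u))$.
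\end{proof}

The \emph{deformed Drinfeld coproduct} is $\DD_{u,w}=(1\otimes\Phi_{w-u})\circ\Psi_0\circ\tau_u$. Explicitly, with expansions in $(u-w)^{-1}$,
\begin{equation}\label{DD}
\begin{aligned}
\DD_{u,w}(e_i(p))&=e_i^{(1)}(p(t+u))+e_i^{(2)}\bigl(p(t+w)H_i^{(1)}(t+w-u)\bigr),\\
\DD_{u,w}(f_i(p))&=f_i^{(2)}(p(t+w))+f_i^{(1)}\bigl(p(t+u)H_i^{(2)}(t+u-w)\bigr),\\
\DD_{u,w}(\theta_{ak})&=\tau_u\theta_{ak}\otimes1+1\otimes\tau_w\theta_{ak}.
\end{aligned}
\end{equation}
We put $\DD_s=\DD_{s,0}$, as in \cite{GTLW}.

\subsection{The abelian $R$-matrix}
Define
\[
\bR^0=\exp\Bigl(-\sum_{a,\,k\ge0}\xi_{ak}\otimes\theta_{a,-k-1}\Bigr)=\exp\sum_a\xi_a^{(1)}\bigl(\log H_a^{-(2)}(t)\bigr)\in Y^0\wo\sH^-.
\]
Since $B$ is even in $\partial_t$, we have $\sum_{a,k}\xi_{ak}B_{ab}t^{-k-1}=\log H_b(t)$. So by \eqref{theta} and \eqref{xi}, $\Ad\bR^0$ acts by
\begin{equation}\label{AdR0}
\begin{gathered}
e_i^{(1)}(p)\mapsto e_i^{(1)}(pH_i^{-(2)}(t)),\qquad f_i^{(1)}(p)\mapsto f_i^{(1)}(pH_i^{-(2)}(t)^{-1}),\\
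e_i^{(2)}(p)\mapsto e_i^{(2)}(pH_i^{(1)}(t_+)^{-1}),\qquad f_i^{(2)}(p)\mapsto f_i^{(2)}(pH_i^{(1)}(t_-)),\\
H_a^{(2)}(u)\mapsto H_a^{(1)}(u_+)^{-1}H_a^{(1)}(u_-)H_a^{(2)}(u).
\end{gathered}
\end{equation}
Comparing on generators, we obtain
\begin{equation}\label{R0int}
\bR^0\,\Psi_c(x)=\Psi'_c(x)\,\bR^0,\qquad\text{where }\Psi_c'=(\omega\otimes\omega)\circ\Psi_{-c}\circ\omega.
\end{equation}
For $c=0$ we put
\begin{equation}\label{R0s}
\cR^0(s)=(1\otimes\Phi_{-s})(\bR^0)=\exp\sum_a\xi_a^{(1)}\bigl(\log H_a^{(2)}(t+s)\bigr)=1+O(s^{-1}).
\end{equation}

\subsection{Triangular homomorphisms}
Let $\cT$ be $\cT_s$ or $\cT_D$. In the first case put $(A,A^+)=(Y,Y^+)$. In the second put $(A,A^+)=(\DY_c,E)$ and $s=-c/2$. Tensor products in this subsection carry the coefficients, or the completion, appropriate to $\cT$.

Elements of $1+\prod_{\gamma>0}Y^-_{-\gamma}\otimes A^+_\gamma$ are called \emph{unipotent}. A homomorphism $\psi:\wt Y\to\cT$ is called \emph{triangular} if
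\begin{align*}
\psi(e_{ir})&\in\tau_se_{ir}\otimes1+\textstyle\prod_{\gamma>0}Y_{\alpha_i-\gamma}\otimes A_\gamma^+,\\
\psi(f_{ir})&\in1\otimes f_{ir}+\textstyle\prod_{\gamma>0}Y^-_{-\gamma}\otimes A_{\gamma-\alpha_i},\\
\psi(\theta_{ak})&\in\tau_s\theta_{ak}\otimes1+1\otimes\theta_{ak}+\textstyle\prod_{\gamma>0}Y^-_{-\gamma}\otimes A^+_\gamma.
\end{align*}
We write $\psi(x)_\gamma$ for the term indexed by $\gamma$. The maps $\Psi_c$ and $\DD_s$ are triangular, and conjugation by a unipotent element preserves triangularity.

\begin{lemma}\label{L:rigid}
Let $\psi$ be triangular. If $X\in\cT$ is a sum of terms $X_\gamma\in Y\otimes A_\gamma^+$ with $\gamma>0$, and $X$ commutes with all $\psi(f_{ir})$, then $X=0$.
\end{lemma}
\begin{proof}
A nonzero $X_\gamma$ of least height would commute with all $1\otimes f_{ir}$. This contradicts Lemma \ref{L:inj}.
\end{proof}

\begin{proposition}\label{P:twist}\leavevmode
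\begin{enumerate}
\item If $\psi,\psi':\wt Y\to\cT$ are triangular, there is a unique unipotent $U$ with $\psi(x)U=U\psi'(x)$ for all $x$.
\item If $\psi:\wt Y\to\cT_s$ is triangular, there is a unique unipotent $U=1+O(s^{-1})$ such that all weight components of $U^{-1}\psi(x)U$ are polynomial in $s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Uniqueness in (1) is Lemma \ref{L:rigid}. In (2), suppose that $U$ and $UV$ both work, and let $V_\gamma$ be a nonzero term of $V-1$ of least height. Then $[1\otimes f_{ir},V_\gamma]$ is both polynomial and $O(s^{-1})$, hence zero. This contradicts Lemma \ref{L:inj}.

We prove the two existence statements together. For a generator $x$, define the \emph{defect} $\eta_\gamma(x)$ to be $\psi(x)_\gamma-\psi'(x)_\gamma$ in case (1), and the class of $\psi(x)_\gamma$ modulo polynomials in case (2). Suppose that all defects with $|\gamma|<n$ vanish, and let $|\gamma|=n$. Extend everything linearly over $\C[s]$, and put $\hat e_{ir}=\tau_{-s}e_{ir}$. The leading term of $\psi(\hat e_{ir})$ is then $e_{ir}\otimes1$.

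The commutator $[\hat e_{ir},f_{jk}]$ is $\delta_{ij}$ times a polynomial in the $\theta$'s. Apply $\psi$ (and $\psi'$) to this relation, and take the component of weight $(\alpha_i-\gamma,\gamma-\alpha_j)$. All terms but two involve only heights less than $n$, so
\begin{equation}\label{cocycle}
[e_{ir}\otimes1,\eta_\gamma(f_{jk})]=[1\otimes f_{jk},\eta_\gamma(\hat e_{ir})].
\end{equation}
By Lemma \ref{L:inj} and $\omega$, the finitely many maps $\ad e_{ir}$ with $r\in\{0,n\}$ are jointly injective on $Y^-_{-\gamma}$. Choose linear maps $\pi_{ir}:Y\to Y^-_{-\gamma}$ with $\sum\pi_{ir}\circ\ad e_{ir}=\mathrm{id}$ on $Y^-_{-\gamma}$, and put
\[
X_\gamma=\sum_{i,\ r\in\{0,n\}}(\pi_{ir}\otimes1)\,\eta_\gamma(\hat e_{ir})\in Y^-_{-\gamma}\otimes A_\gamma^+.
\]
In case (2) we take the representative which is $O(s^{-1})$. The first factor of $\eta_\gamma(f_{jk})$ lies in $Y^-_{-\gamma}$, so \eqref{cocycle} gives $[1\otimes f_{jk},X_\gamma]=\eta_\gamma(f_{jk})$ for all $j,k$.

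Replace $\psi$ by $(1-X)^{-1}\psi\,(1-X)$, where $X=\sum_{|\gamma|=n}X_\gamma$. This changes nothing below height $n$, and it makes $\eta_\gamma(f_{jk})=0$. By \eqref{cocycle}, $\eta_\gamma(\hat e_{ir})$ now commutes with every $1\otimes f_{jk}$. So does $\eta_\gamma(\theta_{al})$, because $[\theta_{al},f_{jk}]$ is a linear combination of $f$'s. Both vanish by Lemma \ref{L:inj}. The product of the elements $1-X$ over $n=1,2,\dots$ is the required $U$.
\end{proof}

\section{The Yangian as a bialgebra}\label{sec:coprod}

\subsection{The coproduct}
Let $J(s)=\cR^-(s)$ be the element attached to $\DD_s$ by Proposition \ref{P:twist}(2). Put $\Delta_s=J(s)^{-1}\DD_sJ(s)$ and $\Delta=\Delta_0$. Let $\varpi$ be the composite of $\omega\otimes\omega$ with the flip. By \eqref{DD},
\[
(\tau_a\otimes1)\DD_s=\DD_{s+a},\qquad(\tau_a\otimes\tau_a)\DD_s=\DD_s\tau_a,\qquad\varpi\DD_s\omega=\DD_{-s}\tau_s.
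\]
The uniqueness of $J$ therefore gives
\begin{equation}\label{Jsym}
(\tau_a\otimes\tau_b)J(s)=J(s+a-b),\qquad\varpi J(s)=J(-s)^{-1}.
\end{equation}
It follows that $\Delta_s=(\tau_s\otimes1)\Delta$, that $\Delta\tau_a=(\tau_a\otimes\tau_a)\Delta$, and that $\varpi\Delta\omega=\Delta$. With $\Delta_{u,w}=(\tau_u\otimes\tau_w)\Delta$, we have
\begin{equation}\label{Jint}
\DD_{u,w}(x)\,J(u-w)=J(u-w)\,\Delta_{u,w}(x).
\end{equation}
Since $\eps\otimes1$ and $1\otimes\eps$ send $J$ to $1$, formula \eqref{DD} shows that $\eps$ is a counit.

The map $\Delta$ descends from $\wt Y$ to $Y$. To see this, let $x$ be a polynomial element of $\kk$ of weight $\beta$, and argue by induction on $|\beta|$. The computation \eqref{comm} is valid in $\wt Y$, so $\Delta(x)$ commutes with all $\Delta(f_{ir})$. Its leading term $x\otimes1$ is zero in $Y\otimes Y$, so $\Delta(x)=0$ by Lemma \ref{L:rigid}. For $\omega(\kk)$, apply $\varpi$.

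Write $J(s)=1+\Omega s^{-1}+O(s^{-2})$ and $\sr=[\rho^{(1)},\Omega]$, so that $\sr_\gamma=-|\gamma|\Omega_\gamma$. By \eqref{Jsym}, $\Omega$ and $\sr$ are fixed by $\tau_a\otimes\tau_b$ and by $\varpi$. Taking the polynomial part of $J^{-1}\DD_s(x)J$, we get
\begin{equation}\label{DeltaT}
\Delta(e_{i0})=\square e_{i0},\qquad\Delta(f_{i0})=\square f_{i0},\qquad\Delta(T)=\square T+\sr.
\end{equation}
By triangularity, $\Delta(Y^+)\subset Y\ho Y^+$ and $\Delta(Y^-)\subset Y^-\ho Y$.

\subsection{The tensor $\sr$}
The following proposition is the main step towards coassociativity. Its proof shows that a failure would create a pole in a twist which cannot have one.

\begin{proposition}\label{P:prim}
One has $(\Delta\otimes1)(\sr)=\sr_{13}+\sr_{23}$.
\end{proposition}
\begin{proof}
We shift the three factors by $u,0,w$. Call a \emph{degree series} a sum $\sum_{k\le k_0}c_k$, where $c_k\in V\otimes\C(u,w)$ is homogeneous of degree $k$ and $V$ is a weight space of $Y^{\otimes3}$. Call it \emph{regular} if every $c_k$ lies in $V[u^{\pm1},w^{\pm1}]$. Write $O(k)$ for a series with $k_0\le k$. These terms are applied to an infinite sum one weight component at a time. The degree series whose terms have bounded degree in $w$ embed multiplicatively in $V(\!(u^{-1})\!)(\!(w^{-1})\!)$, by expansion at $w=\infty$.

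\emph{Step 1: a threefold twist.} Put
\[
\Xi=(\DD_{u}\otimes1)\DD_{0,w},\quad\Lambda=(\Delta_u\otimes1)\Delta_{0,w},\quad G=J_{12}(u)\cdot(\Delta_u\otimes1)(J(-w)).
\]
Two applications of \eqref{Jint} give $\Xi(x)G=G\Lambda(x)$. We have
\begin{multline*}
\Xi(f_i(p))=f_i^{(3)}(p(t+w))+f_i^{(2)}\bigl(p(t)H_i^{(3)}(t-w)\bigr)\\
+f_i^{(1)}\bigl(p(t+u)H_i^{(2)}(t+u)H_i^{(3)}(t+u-w)\bigr),
\end{multline*}
which is the expansion of a degree series. Also $\Xi(T)=\square T+u\rho^{(1)}+w\rho^{(3)}$, and $\Lambda(T)=\Xi(T)+W$ with $W=\sr_{12}+(\Delta_u\otimes1)(\sr)$. Put $\ell_\gamma=|\gamma_1|u-|\gamma_2|w$. The equation for $x=T$ reads $(\ad\square T-\ell_\gamma)G_\gamma=(GW)_\gamma$. For $\gamma\ne0$ its only solution is
\begin{equation}\label{rec}
G_\gamma=-\sum_{k\ge0}\ell_\gamma^{-k-1}\ad(\square T)^k(GW)_\gamma.
\end{equation}
By induction, $G$ is the expansion of a degree series. So $\Xi(f)G=G\Lambda(f)$ is an identity of degree series for $f=f_i(p)$.

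\emph{Step 2: removing the pole at $u=w$.} Put $\Xi'(f)=\Ad\cR^0_{12}(u)\,\Xi(f)$. By \eqref{AdR0},
\begin{multline*}
\Xi'(f_i(p))=f_i^{(3)}(p(t+w))+f_i^{(1)}\bigl(p(t+u)H_i^{(3)}(t+u-w)\bigr)\\
+f_i^{(2)}\bigl(p(t)H_i^{(1)}(t-u)H_i^{(3)}(t-w)\bigr).
\end{multline*}
Put $y=u-w$, and expand at $w=\infty$ with $y$ fixed. The result is $(1\otimes\DD_y)\DD_{0,w}(f)$, with its factors placed in the positions $2,1,3$. Conjugation by $J_{13}(y)^{-1}$ replaces $\DD_y$ by $\Delta_y$, after which no negative powers of $y$ occur. Hence the homogeneous terms of $J_{13}(y)^{-1}\Xi'(f)J_{13}(y)$ have no pole at $y=0$. Their only other possible poles are $u=0$ and $w=0$, so this element is regular. Since $\cR^0_{12}(u)$ is regular, we conclude that $K^{-1}\Xi(f)K$ is regular, where
\[
K=\cR^0_{12}(u)^{-1}J_{13}(u-w)\cR^0_{12}(u)=1+\frac{\Omega_{13}}{u-w}+O(-2).
\]

\emph{Step 3: $U=K^{-1}G$ is regular.} Write $U=\sum_\beta U_{[\beta]}$, where the third factor of $U_{[\beta]}$ lies in $Y^+_\beta$. The term $U_{[0]}=J_{12}(u)$ is regular. Take $f=\tau_{-w}f_{ir}$ in the identity $K^{-1}\Xi(f)K\cdot U=U\Lambda(f)$. Both $K^{-1}\Xi(f)K$ and $\Lambda(f)$ are regular, and each equals $f_{ir}^{(3)}$ plus terms of higher weight in the third factor. By induction on $|\beta|$, the commutator $[f_{ir}^{(3)},U_{[\beta]}]$ is regular for all $i$ and $r$. By Lemma \ref{L:inj}, so is $U_{[\beta]}$.

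\emph{Step 4: conclusion.} Put $P=W-\sr_{12}-\sr_{13}-\sr_{23}$, and suppose that $P\ne0$. Choose $\gamma$ with $P_\gamma\ne0$ and $|\gamma_1|+|\gamma_2|$ minimal. Then $\gamma_2\ne0$. Also $\gamma_1\ne0$, because for $x\in Y^-$ the part of $\Delta(x)$ whose first factor has weight zero is $1\otimes x$. The component $P_\gamma$ is a polynomial in $u$ alone. Let $Cu^m$ be its leading term, and put
\[
G'=\frac{\Omega_{12}}{u}+\frac{\Omega_{13}}{u-w}-\frac{\Omega_{23}}{w}.
\]
Then $-\ell_\delta G'_\delta=(\sr_{12}+\sr_{13}+\sr_{23})_\delta$ for all $\delta\in Q_+^2$. By \eqref{rec} and induction, $G_\delta=G'_\delta+O(-2)$ for all nonzero $\delta$ of smaller total height than $\gamma$. One more application of \eqref{rec} gives $G_\gamma=G'_\gamma-Cu^m/\ell_\gamma+O(m-2)$. Therefore
\[
U_\gamma=\Bigl(\frac{\Omega_{12}}{u}-\frac{\Omega_{23}}{w}\Bigr)_\gamma-\frac{Cu^m}{|\gamma_1|u-|\gamma_2|w}+O(m-2).
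\]
The term of degree $m-1$ is not a Laurent polynomial in $u$ and $w$. This contradicts Step 3, so $P=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Only coassociativity remains. Applying $\varpi$ to Proposition \ref{P:prim} gives $(1\otimes\Delta)(\sr)=\sr_{12}+\sr_{13}$. By \eqref{DeltaT}, the homomorphisms $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ agree on $T$, $e_{i0}$ and $f_{i0}$, and hence on $Y^\pm$.

Let $X$ be the difference of their values on $\theta_{ak}$. It commutes with their common value on $f_{ir}$, since $[\theta_{ak},f_{ir}]\in Y^-$. Its third factor lies in $Y^+$, and it is killed by $1\otimes1\otimes\eps$. As in Lemma \ref{L:rigid}, a component of $X$ of least height in the third factor commutes with all $f_{ir}^{(3)}$. So $X=0$. \qed

\section{The dual Yangian}\label{sec:dual}

\subsection{The algebra $Y^\vee$}
Put
\[
Y^\vee=\bigoplus_{\beta,\gamma\in Q_+}(Y^+_\beta Y^0Y^-_{-\gamma})^*\subset Y^*.
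\]
Equivalently, $\vp\in Y^\vee$ if and only if $\vp(Y_\lambda Y)=\vp(YY_{-\lambda})=0$ for all $\lambda\in Q$ of sufficiently large height. So $Y^\vee$ is stable under the translations $\vp\mapsto\vp(x\,?)$ and $\vp\mapsto\vp(?\,x)$.

The formula $\vp\vp'=(\vp\otimes\vp')\circ\Delta$ involves only finite sums. If $x$ has height $n$, then in each term of $\Delta(x)$ some factor has height at least $n/2$, and some factor has height at most $n/2$. Hence $\vp\vp'\in Y^\vee$. By Theorem \ref{A}, $Y^\vee$ is an associative algebra with unit $\eps$.

\subsection{The quantum double}
We write $\Delta(x)=\sum x_1\otimes x_2$ and $\tau_\pm=\tau_{\pm c/2}$.

\begin{definition}\label{D:double}
The algebra $\cD_c(Y)$ is generated by the algebras $Y$ and $Y^\vee$, subject to the relations
\begin{equation}\label{cross}
\sum\vp(?\,\tau_-x_1)\cdot x_2=\sum x_1\cdot\vp(\tau_+x_2\,?)\qquad(x\in Y,\ \vp\in Y^\vee).
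\end{equation}
\end{definition}
Both sums are finite. For a Hopf algebra and $c=0$, relation \eqref{cross} is equivalent to the usual relation $x\vp=\sum\vp(S^{-1}(x_3)\,?\,x_1)\,x_2$ of the quantum double. The next lemma takes the place of the antipode.

\begin{lemma}\label{L:flip}
The map $\kappa(x\otimes\vp)=\sum x_1\otimes\vp(\tau_+x_2\,?)$ is a bijection of $Y\otimes Y^\vee$. In particular, $\cD_c(Y)$ is spanned by $Y^\vee\cdot Y$.
\end{lemma}
\begin{proof}
Order $\N^2$ lexicographically. Give rank $(0,1)$ to every primitive element of $Y$, rank $(0,2)$ to $T$, and rank $(1,0)$ to every $\theta_{ak}$. These elements generate $Y$. Let $Y_{<\nu}$ be the span of the words in them of total rank less than $\nu$.

If $x$ is a word of rank $\nu$, then all first factors of $\Delta(x)-x\otimes1$ lie in $Y_{<\nu}$. For $x=T$ this is Proposition \ref{P:prim}. For $x=\theta_{ak}$ it holds because these factors lie in $Y^-\subset Y_{<(1,0)}$. The general case follows by multiplicativity. Thus $\kappa$ is unitriangular for a filtration indexed by a well-ordered set, and so it is bijective. By \eqref{cross}, $Y\cdot Y^\vee\subset Y^\vee\cdot Y$.
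\end{proof}

\section{$\DY_c$ as a quantum double}\label{sec:double}

\subsection{The universal $R$-matrix}
Both $\Psi_c$ and $(\tau_-\otimes1)\Delta$ are triangular homomorphisms into $\cT_D$. By Proposition \ref{P:twist}(1), there is a unique unipotent $\bR^-=\bR^-_{(c)}$ with
\begin{equation}\label{Rmint}
\Psi_c(x)\,\bR^-=\bR^-\,(\tau_-\otimes1)\Delta(x).
\end{equation}
Put $\bR^+=(\omega\otimes\omega)\bR^-_{(-c)}$. Since $\varpi\Delta\omega=\Delta$, it satisfies
\begin{equation}\label{Rpint}
\bR^+\,\Psi'_c(x)=(\tau_+\otimes1)\Delta^{\mathrm{op}}(x)\,\bR^+.
\end{equation}
Let $\bR$ be the formal sum of the terms $\bR^+_\beta\bR^0\bR^-_\gamma\in Y^+_\beta Y^0Y^-_{-\gamma}\wo\DY_c$, and define
\[
\ci:Y^\vee\to\DY_c,\qquad\ci(\vp)=(\vp\otimes1)(\bR).
\]

\begin{lemma}\label{L:cross}
Relation \eqref{cross} holds in $\DY_c$ when functionals are replaced by their images under $\ci$.
\end{lemma}
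\begin{proof}
Suppose that the weights of the first factor of $X$ lie in finitely many translates of $Q_+$, and those of $X'$ in finitely many translates of $-Q_+$. Then only finitely many pairs of weights contribute to $(\vp\otimes1)(XX')$. So $\vp\otimes1$ is defined on each of the products
\begin{gather*}
\bR^+\bR^0\cdot\bR^-(\tau_-\otimes1)\Delta(x),\qquad\bR^+\bR^0\Psi_c(x)\cdot\bR^-,\\
\bR^+\Psi_c'(x)\bR^0\cdot\bR^-,\qquad(\tau_+\otimes1)\Delta^{\mathrm{op}}(x)\bR^+\cdot\bR^0\bR^-.
\end{gather*}
The four values are equal by \eqref{Rmint}, \eqref{R0int} and \eqref{Rpint}. The first and the last are the two sides of \eqref{cross}.
\end{proof}

\subsection{The cabling identity}

\begin{lemma}\label{L:MM}
A vector $v\in M\otimes M$ of positive height which is killed by all $\Delta(f_{ir})$ is zero.
\end{lemma}
\begin{proof}
The shift acts on $M$. By \eqref{Jint}, the Laurent series $J(s)(\tau_s\otimes1)v$ is killed by $\DD_s(f_i(p))$ for all $p\in\C[t,s^{\pm1}]$. By \eqref{DD},
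\begin{align*}
\DD_s\bigl(f_i((t-s)^r(t/s)^{r+1})\bigr)&=f_{ir}\otimes1+O(s^{-1}),\\
\DD_s\bigl(f_i(t^r(1-t/s)^{r+1})\bigr)&=1\otimes f_{ir}+O(s^{-1}).
\end{align*}
If $v\ne0$, the leading coefficient of the series is therefore killed by all $f_{ir}\otimes1$ and $1\otimes f_{ir}$. This contradicts Lemma \ref{L:Verma}.
\end{proof}

\begin{proposition}\label{P:cabling}
The map $\ci$ is an algebra homomorphism.
\end{proposition}
\begin{proof}
Clearly $\ci(\eps)=1$. Put $\bY=Y\otimes Y$ and $\bY^\chi=Y^\chi\otimes Y^\chi$. Let $\bY_{m,n}=\bY^+_m\bY^0\bY^-_{-n}$, where the subscripts are total heights. Consider
\[
Z=(\Delta\otimes1)(\bR)-\bR_{13}\bR_{23}=\sum_{m,n}Z_{m,n},\qquad Z_{m,n}\in\bY_{m,n}\wo\DY_c.
\]
Only finitely many terms of $\bR$ contribute to each $Z_{m,n}$. We must show that $Z=0$.

Apply Lemma \ref{L:cross} once to $\vp\vp'$, and then successively to $\vp'$ and to $\vp$. By coassociativity and $\Delta\tau_a=(\tau_a\otimes\tau_a)\Delta$, the two results combine to give
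\begin{equation}\label{Zint}
Z\cdot\sum\Delta(\tau_-x_1)\otimes x_2=\sum\Delta(\tau_+x_2)\otimes x_1\cdot Z.
\end{equation}
Next, $Z_{0,0}=0$. Indeed, only $\bR^0$ contributes to it, and on $Y^0$ the $\bY_{0,0}$-component of $\Delta$ is the coproduct for which the $\xi_{ak}$ are primitive.

Left multiplication by an element of height $k$ maps $\bY_{m,n}$ to $\bigoplus_{j\ge0}\bY_{m+k+j,n+j}$. The part with $j=0$ is the action on $(M\otimes M)\otimes\bY^-_{-n}$. Right multiplication maps $\bY_{m,n}$ to $\bigoplus_{j\ge0}\bY_{m+j,n-k+j}$.

Suppose that $Z_{m,n}\ne0$, with $n$ minimal and then $m$ minimal. Assume first that $m>0$, and take $x=\tau_-f_{ir}$ in \eqref{Zint}. The multipliers to the right of $Z$ have height at most $0$ in $\bY$. Those to the left have height at least $0$, except for $\Delta(f_{ir})\otimes1$. By minimality, the $(m-1,n)$-component of \eqref{Zint} says that $\Delta(f_{ir})$ kills $Z_{m,n}$, acting on $M\otimes M$. This contradicts Lemma \ref{L:MM}.

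If $m=0$, then $n>0$, and we take $x=\tau_+e_{ir}$. In the same way, the $(0,n-1)$-component of \eqref{Zint} says that $Z_{0,n}$ is killed by the right action of $\Delta(e_{ir})$ on $\bY/\bY^+_{>0}\bY$. After applying $\varpi$, this again contradicts Lemma \ref{L:MM}.
\end{proof}

\subsection{Injectivity}
Let $\sN^+=\bigoplus_\gamma(Y^-_{-\gamma})^*$, $\sN^-=\bigoplus_\beta(Y^+_\beta)^*$ and $\mathsf P=\bigoplus_\beta(Y^+_\beta Y^0)^*$. We regard them as subspaces of $Y^\vee$ by applying $\eps$ to the remaining factors of $Y^+\otimes Y^0\otimes Y^-$. On these three subspaces $\ci$ is contraction with $\bR^-$, $\bR^+$ and $\bR^+\bR^0$, respectively.

For $p\in\C[t]$, let $\delta_i(p)=\Res_vp(v_+)\partial_i^-(v)$, an operator on $E$. Letters $e_j(q)$ with $q$ polynomial contribute nothing to this residue. So $\delta_i(p)$ commutes with right multiplication by $Y^+$. For $x=f_{i0}$, equation \eqref{Rmint} reads
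\begin{equation}\label{f0}
[\bR^-,1\otimes f_{i0}]=f_i^{(1)}\bigl(H_i^{-(2)}(t)\bigr)\bR^--\bR^-f_{i0}^{(1)}.
\end{equation}
Use \eqref{comm} and \eqref{PBW} to compare the coefficients of the $h_{il}$ with $l<0$. This gives
\begin{equation}\label{delta}
(1\otimes\delta_i(p))\,\bR^-=-(f_i(p)\otimes1)\,\bR^-.
\end{equation}
In particular,
\begin{equation}\label{Ralpha}
\bR^-_{\alpha_i}=-\sum_{k\ge0}f_{ik}\otimes e_i(t_+^{-k-1}).
\end{equation}

\begin{proposition}\label{P:injective}
The map $\mu:Y^\vee\otimes Y\to\DY_c$, $\vp\otimes x\mapsto\ci(\vp)x$, is injective.
\end{proposition}
\begin{proof}
We first show that $\mu$ is injective on $\sN^+\otimes Y^+$. Suppose that $\sum\ci(\vp_k)x_k=0$, with the $x_k$ linearly independent and the $\vp_k$ not all zero. Let $n$ be maximal such that some $\vp_k$ is nonzero on a word of length $n$ in the $f$'s. Apply $n$ of the operators $\delta_i(p)$, and use \eqref{delta}. We get $\sum\vp_k(y)x_k=0$ for every such word $y$, which is a contradiction.

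Applying $\omega$, we see that $x\otimes\vp\mapsto x\,\ci(\vp)$ is injective on $Y^-\otimes\sN^-$. Also, contraction with $\bR^0$ is a bijection $(Y^0)^*\to\sH^-$.

To combine these facts we use the following observation. Contraction with $X\in V\wo W$ is an injection $V^*\to W$ if and only if the vectors $(1\otimes\lambda)X$, for continuous functionals $\lambda$ on $W$, span $V$. So if $X\in V\wo W$ and $X'\in V'\wo W'$ define injections, then $X\otimes X'$ defines an injection $(V\otimes V')^*\to W\bo W'$. All the maps below have this form once they are restricted to finitely many weights and to finite-dimensional subspaces of $Y^\pm$ and $Y^0$.

It follows that $\mu:\sN^+\otimes Y^+Y^0\to E\bo\sH^+$ is injective. It also follows that $x\otimes\vp\mapsto x\,\ci(\vp)$ is an injection $Y^-\otimes\mathsf P\to F\bo\sH^-$. For $x\in Y^-$ and $\vp\in\mathsf P$, Lemma \ref{L:cross} gives
\[
\ci(\vp)\,x=\sum x_1\,\ci(\vp(\tau_+x_2\,?)),
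\]
and $\kappa(x\otimes\vp)\in Y^-\otimes\mathsf P$. By Lemma \ref{L:flip}, $\mu:\mathsf P\otimes Y^-\to F\bo\sH^-$ is injective.

Apply the observation once more, using \eqref{PBW}. We find that the map
\[
\mu_0(\vp\otimes x^-x^+h)=(\vp\otimes1)\bigl(\bR^+\bR^0(1\otimes x^-)\bR^-\bigr)x^+h\qquad(x^\pm\in Y^\pm,\ h\in Y^0)
\]
is injective on $Y^\vee\otimes Y$. Grade the factors in \eqref{PBW} by the total number of letters $e$ and $f$. Grade $Y^\vee\otimes Y$ in the same way, counting $|\beta|+|\gamma|$ for $(Y_\beta^+Y^0Y^-_{-\gamma})^*$. Then $\mu_0$ preserves this number. The difference $\mu-\mu_0$ involves commutators of $E$ with $Y^-$, so it strictly lowers the number. Hence $\mu$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Lemma \ref{L:cross} and Proposition \ref{P:cabling}, the map $\ci$ and the inclusion of $Y$ define a homomorphism $\cD_c(Y)\to\DY_c$. The multiplication map $Y^\vee\otimes Y\to\cD_c(Y)$ is surjective by Lemma \ref{L:flip}. Their composite $\mu$ is injective by Proposition \ref{P:injective}. This proves (1), and the injectivity in (2).

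The image contains $Y$ and $\sH^-$. By \eqref{Ralpha} and its image under $\omega$, it contains all $e_i(p)$ and $f_i(p)$. So it is dense.

Let $c=0$. Apply $1\otimes\Phi_z$ to \eqref{Rmint}, and compare with \eqref{Jint}. Both $(1\otimes\Phi_z)\bR^-$ and $J(-z)$ conjugate $\DD_{-z}$ to $\Delta_{-z}$, so they are equal by Proposition \ref{P:twist}(1). Part (3) now follows from \eqref{Jsym} and \eqref{R0s}. \qed

\subsection{The shuffle relations are necessary}

\begin{proposition}\label{P:sharp}
Let $\wt D_c\to D'\to\DY_c$ be an intermediate quotient with a decomposition $D'=F'\bo\sH^-\bo E'\bo\sH^+$. Let $Y'^-\subset F'$ be generated by the $f_{ir}$ with $r\ge0$. If some element of $1+\prod_{\gamma>0}Y'^-_{-\gamma}\wo E'_\gamma$ satisfies \eqref{f0} for all $i$, then $Y'^-\to Y^-$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $\bR'$ be such an element. It satisfies \eqref{delta}. Extend $f_i(p)\mapsto-\delta_i(p)$ to an anti-homomorphism $\delta$ on the free algebra in the $f_{ir}$, $r\ge0$. For $y$ of weight $-\gamma$, the image of $y$ in $Y'^-$ is then $(1\otimes\delta(y))\bR'_\gamma$. The functional $\delta(y):E'_\gamma\to\C$ factors through $E_\gamma$.

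Suppose that $y$ vanishes in $Y^-$. By \eqref{delta} for $\bR^-$, the operator $\delta(y)$ kills $\ci(\sN^+)Y^+$. It remains to see that this space is dense in $E$. Since $\Delta(Y^+Y^0)\subset Y\ho Y^+Y^0$, the space $\sN^+$ is a subalgebra of $Y^\vee$. For $x\in Y^+$ and $\vp\in\sN^+$, Lemma \ref{L:cross} gives $x\,\ci(\vp)\in\ci(\sN^+)Y^+$. So $\ci(\sN^+)Y^+$ is a subalgebra, and it contains every $e_{ir}$ by \eqref{Ralpha}.
\end{proof}

\section{The centrally extended double in finite type}\label{sec:finite}

\subsection{Drinfeld's Yangian}
Let $\g$ be simple and finite-dimensional, and let $Y(\g)$ be Drinfeld's Yangian. Lemma \ref{L:Serre} gives a surjection $Y(\g)\to Y$ which respects the triangular decompositions. A nonzero weight vector of least height in its kernel on $Y(\g)^+$ would commute with all $f_{i0}$. It would be a lowest weight vector, of weight $\beta>0$, for the locally finite adjoint action of $\g$. This is impossible, since $(\beta,\alpha_i)>0$ for some $i$. Using $\omega$, we conclude that $Y=Y(\g)$.

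By \cite[Thm.~4.1]{GTLW}, a unipotent series $1+O(s^{-1})$ conjugates $\DD_s$ to the shift of Drinfeld's coproduct. By uniqueness, $\Delta$ is Drinfeld's coproduct. In particular $\sr\in\g\otimes\g$.

Filter $Y$ by $\deg x_{ir}=r$, so that $\gr Y=U(\g[t])$. Let $Y_{(n)}$ be the span of the Poincar\'e--Birkhoff--Witt monomials in which the numbers $r+1$ add up to at most $n$. Filter $Y^*\supset Y^\vee$ by $\mathbf F_{-n}Y^*=Y_{(n-1)}^\perp$. The subspace $Y^\vee$ is dense, since each $Y_{(n)}$ is finite-dimensional. Setting $\hbar=1$ in \cite[\S\S5.2, 6.3, 6.5, 8.2]{W22} gives the following facts.
\begin{itemize}
\item[(W1)] $Y_{(\bullet)}$ and $\mathbf F_\bullet Y^*$ are algebra filtrations, and $\gr Y^*\cong U(t^{-1}\g[t^{-1}])$ as algebras and as $\g$-modules. The functional in $(Y^-_{-\alpha_i})^*\subset\sN^+$ given by $f_{ir}\mapsto-\delta_{rk}$ has symbol $e_it^{-k-1}$.
\item[(W2)] The tensor product filtration on the quantum double $Y^*\otimes Y$ is an algebra filtration.
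\end{itemize}

\subsection{Proof of Theorem \ref{C}(1)}
The tensor product filtration on $\cD_c(Y)=Y^\vee\otimes Y$ is an algebra filtration for every $c$. To see this, it suffices to check that left multiplication by $\g$ preserves degrees and that left multiplication by $T$ raises them by at most one. By \eqref{cross} and \eqref{DeltaT}, the product $x\vp$ is independent of $c$ for $x\in\g$. The product $T\vp$ differs from its value at $c=0$ by $-\frac c2\vp(\rho\,?+?\,\rho)$. Since $\rho\in Y_{(1)}$, the claim follows from (W1) and (W2). Let $\widehat\cD_c$ be the completion.

Let $D'$ be the quotient of $\wt D_c$ by the closed ideal of the Drinfeld--Serre relations. By Theorem \ref{B}, the algebra $\cD_c(Y)$ contains $\sH^\pm$ and elements $e_i(p),f_i(p)$ which satisfy the relations of $D'$. By \eqref{Ralpha}, for $p\in t^{-1}\C[\![t^{-1}]\!]$ the element $e_i(p)$ is the functional
\begin{equation}\label{ep}
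f_i(q)\mapsto-\Res_tq(t_+)p(t)
\end{equation}
in $(Y^-_{-\alpha_i})^*$, and similarly for $f_i(p)$. The identification $(Y^0)^*\cong\sH^-$ is filtered. So the generators have the correct degrees, and the series occurring in the relations converge in $\widehat\cD_c$ to the correct elements. We obtain a filtered homomorphism $D'\to\widehat\cD_c$.

The leading terms of the relations of $D'$ form the standard current presentation of $\widehat\g$ at level $c$; see \cite{MRY,GRW}. So there are homomorphisms
\[
U(\widehat\g)/(\cc-c)\twoheadrightarrow\gr D'\to\gr\widehat\cD_c=U(t^{-1}\g[t^{-1}])\otimes U(\g[t]).
\]
The composite is the identity on $\g[t]$. By (W1) and \eqref{ep} it fixes $e_it^r$ for $r<0$. Since it is $\g$-equivariant, it is also the identity on $t^{-1}\g[t^{-1}]$. It is therefore bijective, by the Poincar\'e--Birkhoff--Witt theorem. So both arrows are bijective, and $D'\cong\widehat\cD_c$ as filtered algebras.

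It remains to show that $D'=\DY_c$. In weight $\beta$, the map $\sh$ is the completion of a homomorphism of finitely generated modules, with good filtrations, over the ring of colour-symmetric Laurent polynomials. The Rees algebra of this ring is Noetherian. By the Artin--Rees lemma, $\kk$ is therefore the closure of its subspace of finite linear combinations of words in the $e_{ir}$. Such combinations vanish in $\cD_c(Y)\subset\DY_c$. Hence $\kk$, and likewise $\omega(\kk)$, vanishes in $\widehat\cD_c\cong D'$. \qed

\subsection{Proof of Theorem \ref{C}(2)}\label{ssec:Kh}
The Hopf algebra $Y[\cc]$ has $\cc$ central and primitive, and its coproduct on $x\in Y$ is
\[
\sum\tau_{-\cc^{(2)}/2}(x_1)\otimes\tau_{\cc^{(1)}/2}(x_2).
\]
The automorphism $\tau_{\cc/2}$ converts this into the asymmetric formula of \cite{Kh}. The dual of $Y[\cc]$ is $Y^*[\![\dd]\!]$, where $Y^*$ vanishes on $\cc Y[\cc]$ and $\dd(x\cc^n)=\eps(x)\delta_{n1}$. We put $\deg\cc=0$ and $\deg\dd=-1$.

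Let $\partial=\frac{d}{ds}\tau_s|_{s=0}$. Substitute the above coproduct in the relations of the quantum double. We find that $\cc$ is central, that the cross relations between $Y$ and $Y^*$ are \eqref{cross} with $c=\cc$, and that
\[
[\dd,x]=-\partial x,\qquad[\dd,\vp]=\vp\circ\partial\qquad(x\in Y,\ \vp\in Y^*).
\]
So the completed double is obtained by adjoining $\dd$ to the completion of $Y^\vee\otimes Y[\cc]$, an algebra which specializes to $\cD_c(Y)$ at $\cc=c$.

The functionals \eqref{ep} depend polynomially on $c$ in each degree. The relations of $D'$ hold for every $c\in\C$, so they hold with $c=\cc$. The comparison of associated graded algebras made in the proof of (1) now applies over $\C[\cc]$, with $U(\widehat\g)$ in place of its quotient. It shows that these relations present the completion of $Y^\vee\otimes Y[\cc]$. Finally, \eqref{ep} and the formula for $\bR^0$ turn the two displayed commutators into $[\dd,x_{ir}]=-rx_{i,r-1}$ for all $r\in\Z$. \qed

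\end{document}
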